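\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ind}{\operatorname{ind}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Minimal $k$-Vertex-Connected Spanning Subgraphs\\ Can Be Listed with Polynomial Delay for Every Fixed $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Listing the minimal $k$-vertex-connected spanning subgraphs of an undirected graph is a basic problem in enumeration and network reliability. For $k=1$ these subgraphs are the spanning trees, which can be listed with polynomial delay. For $k\ge2$, work done between 2006 and 2009 gave incremental polynomial time, where the wait for the next subgraph may grow with the number already found. We give a deterministic algorithm with polynomial delay and polynomial space for every fixed $k$. To our knowledge, this is new already for $k=2$. The same algorithm lists the minimal sets of links that make a given graph $k$-vertex-connected.

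The degree of the polynomial depends on $k$. We show that our search tree cannot avoid this: when $k$ is part of the input, it is NP-complete to decide whether a node of the tree has a second child.
\end{abstract}

\section{Introduction}

A graph on more than $k$ vertices is \emph{$k$-connected} if it stays connected after the deletion of any $k-1$ or fewer vertices. A $k$-connected spanning subgraph is \emph{minimal} if deleting any one of its edges destroys $k$-connectivity. These subgraphs are the minimal working states of a network that must tolerate $k-1$ node failures, and such lists of states are the input of classical methods for computing reliability~\cite{Colbourn87}. There may be exponentially many of them, so a listing algorithm is judged by how long it waits between outputs. It runs in \emph{incremental polynomial time} if it finds the first $N$ solutions in time polynomial in $N$ and the input size. It has \emph{polynomial delay} if every wait is polynomial in the input size alone~\cite{JYP88}.

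For $k=1$ the problem is to list spanning trees, and polynomial delay has been known since the 1970s~\cite{ReadTarjan75}. Incremental polynomial time was obtained for $k=2$ by Khachiyan et al.~\cite{KBBEGM06}, for $k=3$ by Boros et al.~\cite{BBGR06}, and then for every fixed $k$~\cite{BBEGMR07}. Nutov~\cite{Nutov09} extended this to unbounded $k$ and to directed graphs.

These algorithms delete an edge from a known solution, repair the damage in every minimal way, and trim the result to a minimal solution. One solution can be reached many times, so all solutions found so far are stored. For instance, the time bound of~\cite{BBGR06} for $N$ solutions in a graph with $m$ edges is $O(N^2m^2\log N+N^2m^3)$. As far as we know, the existence of a polynomial-delay algorithm has remained open for every $k\ge2$. We settle it for every fixed $k$.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]\label{thm:intro}
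For every fixed $k$, the minimal $k$-connected spanning subgraphs of an undirected graph can be listed with polynomial delay and polynomial space.
\end{theorem}

In particular, the dependence on the number of solutions becomes linear.

\begin{corollary}
For every fixed $k$, any number $N$ of minimal $k$-connected spanning subgraphs of an $n$-vertex graph (or all of them, if there are fewer) can be found in time $N\cdot n^{O(1)}$ and working space $n^{O(1)}$.
\end{corollary}

\paragraph{Minimal augmentations.} Our algorithm allows some edges to be declared permanent, and no assumption is made on the connectivity of the permanent edges.

\begin{corollary}
For every fixed $k$, given a graph and a set of candidate links, the inclusion-minimal sets of links whose addition makes the graph $k$-connected can be listed with polynomial delay and polynomial space.
\end{corollary}

\paragraph{Unbounded connectivity.} The delay of our algorithm is $n^{2^{O(k)}}$, and we do not obtain polynomial delay when $k$ is part of the input. The algorithm walks through a search tree and lists the children of each node. For unbounded $k$, this step is provably hard.

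\begin{theorem}[Informal version of Theorem~\ref{thm:hard}]
When $k$ is part of the input, it is NP-complete to decide whether a given node of the search tree has more than one child.
\end{theorem}

We prove this first for strong connectivity of digraphs. We then transfer it to undirected graphs with the reduction of Fischer, Jiang, Mukhopadhyay and Yingchareonthawornchai~\cite{FJMY25}. An earlier reduction of a similar kind, for network design, is due to Lando and Nutov~\cite{LandoNutov09}.

\paragraph{Comparison to earlier techniques.} The search tree is the one introduced for maximal independent sets by Tsukiyama et al.~\cite{TIAS77} and generalized by Lawler, Lenstra and Rinnooy Kan~\cite{LLR80}; see also~\cite{AvisFukuda96,CKS08}. It gives polynomial delay directly when the loss of one element has only polynomially many minimal repairs. Here there can be exponentially many. Nutov~\cite{Nutov09} showed how to list such repairs with polynomial delay by following minimal uncovered sets, and the chains of Section~\ref{sec:chains} are a version of his idea. This is not enough, because a repair gives a child only if it makes no old edge redundant and has the right parent. We cannot afford to generate the other repairs and reject them.

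Our contribution is to list only the repairs that pass both tests. We observe that a repair can be cut, after any of its edges, into a past and a future that meet in at most $k+2$ vertices. Both tests, for all old edges at once, then pass across this boundary through tables of constant length. Summarizing a graph across a small boundary is a standard tool~\cite{Courcelle90}. We use it to decide whether a partial repair can be completed to a child, and this lets us apply backtracking without dead ends~\cite{ReadTarjan75}.

\section{Preliminaries}

Graphs are simple, and they are undirected outside Section~\ref{sec:hard}. The input graph is $G=(V,E)$, with $n=|V|\ge k+1$. We identify a spanning subgraph with its edge set, and we write $+$ and $-$ for adding and removing edges or sets of edges.

\paragraph{Vertex cuts.} A \emph{tri-partition} of a vertex set is an ordered partition $\sigma=(L,S,R)$ whose parts may be empty. We also write $L(\sigma),S(\sigma),R(\sigma)$ for the parts, and we call $|S|$ the \emph{order} of $\sigma$. An edge \emph{crosses} $\sigma$ if it has one end in $L$ and the other in $R$. A \emph{vertex cut} of $H\subseteq E$ is a tri-partition of $V$ with $L,R\neq\emptyset$ that no edge of $H$ crosses. Thus $H$ is $k$-connected if and only if it has no vertex cut of order less than $k$. This can be tested in polynomial time by maximum flow computations.

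\paragraph{Delay.} The \emph{delay} of a listing algorithm is the longest of the times before the first output, between two consecutive outputs, and after the last output. Every solution must be output exactly once. The output does not count towards the space.

\section{A Polynomial-Delay Algorithm for Fixed \texorpdfstring{$k$}{k}}

Our main result is the following. Theorem~\ref{thm:intro} is the case $K=\emptyset$.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given $k\ge1$, a graph $G=(V,E)$ and a set $K\subseteq E$, lists all inclusion-minimal sets $Z\subseteq E\setminus K$ such that $K\cup Z$ is $k$-connected. Its delay and its space are $n^{2^{O(k)}}$.
\end{theorem}

We assume that $G$ is $k$-connected, since otherwise there is nothing to list.

\paragraph{Construction.} Number the edges of $E\setminus K$ as $e_1,\dots,e_m$, and call $\ind(e_i)=i$ the \emph{index} of $e_i$. For $0\le j\le m$, let
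\[
E_j=\{e_1,\dots,e_j\}\qquad\text{and}\qquad F_j=E\setminus E_j .
\]
A \emph{node of level $j$} is an inclusion-minimal set $Z\subseteq E_j$ such that $Z\cup F_j$ is $k$-connected. The same set may be a node at several levels, and we treat these as different nodes. The only node of level $0$ is $\emptyset$. The nodes of level $m$ are the sets we want to list.

The \emph{parent} of a node $Z$ of level $j\ge1$ is defined as follows.
\begin{itemize}
\item If $e_j\in Z$, the parent is $Z-e_j$.
\item If $e_j\notin Z$, scan the edges of $Z$ by increasing index. Delete the scanned edge whenever the remaining set, together with $F_{j-1}$, is still $k$-connected. The parent is the set left at the end.
\end{itemize}
Since $k$-connectivity is preserved by adding edges, the parent is in both cases a node of level $j-1$. Hence the nodes form a tree rooted at $\emptyset$, which we call the \emph{search tree}.

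\subsection{Basic Facts}

Until Section~\ref{sec:together}, we fix a node $X$ of level $j-1$, where $1\le j\le m$, and we put
\[
e=e_j=uv,\qquad H=X\cup F_j,\qquad C=E_{j-1}\setminus X .
\]
Then $H+e$ is $k$-connected, but $H+e-f$ is not for any $f\in X$. For $Y\subseteq C$ and $f\in X$, let $Y_{>f}=\{y\in Y:\ind(y)>\ind(f)\}$. We call $Y\subseteq C$ \emph{valid} if
\begin{enumerate}[(a)]
\item\label{c:a} $Y$ is an inclusion-minimal set such that $H+Y$ is $k$-connected;
\item\label{c:b} $H+Y-f$ is not $k$-connected for any $f\in X$; and
\item\label{c:c} $H+e+Y_{>f}-f$ is not $k$-connected for any $f\in X$.
\end{enumerate}

\begin{proposition}\label{prop:children}
If $H$ is $k$-connected, then the only child of $X$ is the set $X$ at level $j$. Otherwise the children of $X$ are $X+e$ and the sets $X\cup Y$ with $Y$ valid. In particular, $X$ has a child.
\end{proposition}

\begin{proof}
The only possible child containing $e$ is $X+e$. It is a node of level $j$ exactly when $H$ is not $k$-connected. Any other child has the form $X\cup Y$ with $Y\subseteq C$, and such a set is a node of level $j$ exactly when \ref{c:a} and \ref{c:b} hold.

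Consider the scan that defines the parent of such a node. Suppose that so far it has deleted the scanned edges of $Y$ and kept those of $X$. If the next edge is in $Y$, it is deleted, because $H+e$ is $k$-connected. If the next edge is $f\in X$, then the current set is $X\cup Y_{>f}$, so $f$ is kept exactly when \ref{c:c} holds for $f$. Hence the parent is $X$ if and only if \ref{c:c} holds.

Finally, if $H$ is $k$-connected, then only $Y=\emptyset$ satisfies \ref{c:a}, and this set satisfies \ref{c:b} and \ref{c:c}.
\end{proof}

From now on we assume that $H$ is not $k$-connected. Every vertex cut of $H$ of order less than $k$ is crossed by $e$, so after exchanging $L$ and $R$ if necessary it has $u\in L$ and $v\in R$. We call the cuts of order less than $k$ with this orientation \emph{tight}. Thus $H+Y$ is $k$-connected if and only if every tight cut is crossed by an edge of $Y$.

Write $\sigma\le\sigma'$ if $L(\sigma)\subseteq L(\sigma')$ and $R(\sigma)\supseteq R(\sigma')$. For tight cuts $\sigma=(L,S,R)$ and $\sigma'=(L',S',R')$, their \emph{meet} is the tri-partition of $V$ with outer parts $L\cap L'$ and $R\cup R'$. Their \emph{join} is the one with outer parts $L\cup L'$ and $R\cap R'$.

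\begin{proposition}\label{prop:lattice}
Every tight cut has order exactly $k-1$ and is determined by its middle part, so there are at most $n^{k-1}$ tight cuts. The meet and the join of two tight cuts are tight. An edge that crosses the meet or the join crosses one of the two cuts.
\end{proposition}

\begin{proof}
Let $(L,S,R)$ be tight. If $|S|\le k-2$, then $|L|+|R|\ge3$, say $|L|\ge2$. Moving $u$ from $L$ to $S$ gives a vertex cut of $H+e$ of order less than $k$, which is impossible. Next, $H+e$ stays connected when $S$ is deleted. So deleting $S$ from $H$ leaves exactly two components, and they must be $L$ and $R$.

The last claim follows directly from the definitions. It shows that the meet and the join are vertex cuts of $H$ with $u$ on the left and $v$ on the right. Each has order at least $k-1$ by the first claim, and their orders sum to $|S|+|S'|=2(k-1)$. Hence both are tight.
\end{proof}

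\subsection{Repairs as chains}\label{sec:chains}

Let $\sigma_0$ be the least tight cut. Let $\sigma$ be a tight cut and let $y\in C$ cross $\sigma$. By Proposition~\ref{prop:lattice}, the tight cuts $\pi\ge\sigma$ that $y$ does not cross are closed under meets. Let $\nxt(\sigma,y)$ be the least of them, or the symbol $\top$ if there is none.

A \emph{chain} is a sequence $P=(y_1,\dots,y_i)$ of edges of $C$, with $i\ge0$, such that for $t=1,\dots,i$:
\begin{itemize}
\item $\sigma_{t-1}\ne\top$ and $y_t$ crosses $\sigma_{t-1}$, which allows us to define $\sigma_t=\nxt(\sigma_{t-1},y_t)$;
\item if $t\ge2$, then $y_t$ does not cross $\sigma_{t-2}$.
\end{itemize}
The chain is \emph{complete} if $\sigma_i=\top$. When $\sigma_t\neq\top$, write $\sigma_t=(L_t,S_t,R_t)$. Write $y_t=a_tb_t$ with $a_t\in L_{t-1}$ and $b_t\in R_{t-1}$.

The cuts $\sigma_t$ increase with $t$. Since $y_t$ crosses neither $\sigma_t$ nor $\sigma_{t-2}$, we have
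\begin{equation}\label{eq:ends}
a_t,b_t\notin R_t\quad\text{if }\sigma_t\neq\top,
\qquad\text{and}\qquad
a_t,b_t\notin L_{t-2}\quad\text{if }t\ge2 .
\end{equation}
In particular, the sets $R_t$ shrink strictly, so a chain has fewer than $n$ edges.

\begin{lemma}\label{lem:chain}
Let $(y_1,\dots,y_i)$ be a chain.
\begin{enumerate}[(i)]
\item\label{l:i} The tight cuts crossed by none of $y_1,\dots,y_i$ are exactly the tight cuts $\pi\ge\sigma_i$. If the chain is complete, there are none.
\item\label{l:ii} For $0\le s<i$, the only edge of the chain that crosses $\sigma_s$ is $y_{s+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove \ref{l:i} by induction on $i$; the case $i=0$ is the definition of $\sigma_0$. A tight cut $\pi$ crossed by none of the edges satisfies $\pi\ge\sigma_{i-1}$ by induction. Since $y_i$ does not cross it, $\sigma_i\neq\top$ and $\pi\ge\sigma_i$. Conversely, let $\pi\ge\sigma_i$ be tight. Then $\pi\ge\sigma_{i-1}$, so $y_1,\dots,y_{i-1}$ do not cross $\pi$. By~\eqref{eq:ends}, $y_i$ has no end in $R(\pi)\subseteq R_i$.

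For \ref{l:ii}, an edge $y_t$ with $t\le s$ has no end in $R_s\subseteq R_t$. An edge $y_t$ with $t\ge s+2$ has no end in $L_s\subseteq L_{t-2}$.
\end{proof}

\begin{lemma}\label{lem:bijection}
Mapping a complete chain to its edge set is a bijection onto the sets $Y\subseteq C$ that satisfy \ref{c:a}.
\end{lemma}

\begin{proof}
Let $Y$ be the edge set of a complete chain. Then $H+Y$ is $k$-connected by Lemma~\ref{lem:chain}\ref{l:i}, and $Y$ is minimal by Lemma~\ref{lem:chain}\ref{l:ii}. Also, $y_{s+1}$ is the only edge of $Y$ that crosses $\sigma_s$, so $Y$ determines the chain.

Conversely, let $Y$ satisfy \ref{c:a}. Suppose that $(y_1,\dots,y_t)$ is an incomplete chain of edges of $Y$, and that for each $s<t$ the only edge of $Y$ crossing $\sigma_s$ is $y_{s+1}$. This holds for $t=0$. Some edge of $Y$ crosses $\sigma_t$, and we claim that only one does.

Suppose that distinct $y,y'\in Y$ both cross $\sigma_t$. By Lemma~\ref{lem:chain}\ref{l:i}, neither is among $y_1,\dots,y_t$. By the minimality of $Y$, there are tight cuts $\pi$ and $\pi'$ such that the only edge of $Y$ crossing $\pi$ is $y$, and the only one crossing $\pi'$ is $y'$. Lemma~\ref{lem:chain}\ref{l:i} gives $\pi,\pi'\ge\sigma_t$. The join of $\pi$ and $\pi'$ is tight, so an edge of $Y$ crosses it. This edge crosses $\pi$ or $\pi'$, so by symmetry we may assume that it is $y$. Then $y$ has an end in $R(\pi)\cap R(\pi')$. It also has an end in $L_t\subseteq L(\pi')$. Hence $y$ crosses $\pi'$, a contradiction.

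Let $y_{t+1}$ be the unique edge of $Y$ crossing $\sigma_t$. It differs from $y_t$, so it does not cross $\sigma_{t-1}$ when $t\ge1$. We thus get a longer chain with the same property. Eventually the chain is complete, and then its edge set is $Y$ by minimality.
\end{proof}

We call a complete chain \emph{valid} if its edge set is valid.

\subsection{Cutting a chain in two}

Let $P=(y_1,\dots,y_i)$ be an incomplete chain with $i\ge1$. Its \emph{state} is the pair $(\sigma_{i-1},y_i)$. A \emph{continuation} of $P$ is a sequence $Q$ such that the concatenation $PQ$ is a complete chain. The state determines $\sigma_i$, so chains with the same state have the same continuations, even if their lengths differ. The state also determines the sets
\[
A=L_{i-1}\cup S_{i-1}\cup\{b_i,v\},\qquad
B=S_{i-1}\cup R_{i-1}\cup\{u\},\qquad
W=A\cap B=S_{i-1}\cup\{b_i,u,v\}.
\]
We have $A\cup B=V$ and $|W|\le k+2$. Let $H_A$ be the set of edges of $H$ with both ends in $A$, and let $H_B=H\setminus H_A$.

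\begin{proposition}\label{prop:sides}
Every edge of $P$ has both ends in $A$. Every edge of $H_B$, and every edge of a continuation of $P$, has both ends in $B$. Both ends of $e$ lie in $W$.
\end{proposition}

\begin{proof}
No edge of $H$ crosses $\sigma_{i-1}$, which gives the claim for $H_B$. By~\eqref{eq:ends}, an edge $y_t$ with $t<i$ has no end in $R_{i-1}\subseteq R_t$, and an edge $y_t$ with $t>i$ has no end in $L_{i-1}\subseteq L_{t-2}$. The claims for $y_i$ and $e$ hold by the definitions of $A$ and $W$.
\end{proof}

We now express \ref{c:b} and \ref{c:c} in terms of the two sides.

\paragraph{Types.} A \emph{type} is a pair $\tau=(\omega,s)$, where $\omega$ is a tri-partition of $W$ and $0\le s\le k-1$. There are at most $T=k\cdot3^{k+2}$ types.
\begin{itemize}
\item A tri-partition $\alpha$ of $A$ \emph{has type $\tau$} if it restricts to $\omega$ on $W$ and $|S(\alpha)|\le s$.
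\item A tri-partition $\beta$ of $B$ \emph{has type $\tau$} if it restricts to $\omega$ on $W$ and $|S(\beta)\setminus W|\le k-1-s$.
\end{itemize}
Two such tri-partitions of a common type glue to a tri-partition of $V$ of order less than $k$. Every tri-partition of $V$ of order less than $k$ arises in this way, with $s$ equal to the number of its middle vertices in $A$.

\paragraph{Tables.} A \emph{table} is a function from the types to $\{0,1,\dots,m,\infty\}$. The \emph{cost} of a tri-partition $\alpha$ of $A$ is the largest index of an edge of $P$ that crosses it, or $0$ if there is no such edge. With $\min\emptyset=\infty$, define the following tables, the second one for each $f\in X\cap H_A$:
\begin{align*}
\ell_P(\tau)&=\min\{\text{cost of }\alpha:\ \alpha\text{ has type }\tau\text{ and no edge of }H_A\text{ crosses }\alpha\},\\
\ell_P^f(\tau)&=\min\{\text{cost of }\alpha:\ \alpha\text{ has type }\tau\text{ and }f\text{ is the only edge of }H_A\text{ crossing }\alpha\}.
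\end{align*}
In the second line, $f$ is required to cross $\alpha$. For a continuation $Q$, define $r_Q$, and $r_Q^f$ for $f\in X\cap H_B$, in the same way with $B$, $H_B$ and $Q$ in place of $A$, $H_A$ and $P$. These tables depend only on $Q$ and the state.

A pair of tables $(x,z)$ \emph{protects} an edge $f\in X$ if both of the following hold:
\begin{enumerate}[(1)]
\item\label{p:1} some type $\tau$ has $x(\tau)=z(\tau)=0$;
\item\label{p:2} some type $\tau=(\omega,s)$ such that $e$ does not cross $\omega$ has $\max\{x(\tau),z(\tau)\}<\ind(f)$.
\end{enumerate}
We say that $P$ \emph{fits} a table $z$ if $(\ell_P^f,z)$ protects $f$ for every $f\in X\cap H_A$.

\begin{lemma}\label{lem:split}
Let $Q$ be a continuation of $P$. Then $PQ$ is valid if and only if $P$ fits $r_Q$ and $(\ell_P,r_Q^f)$ protects $f$ for every $f\in X\cap H_B$.
\end{lemma}

\begin{proof}
Let $Y$ be the edge set of $PQ$. It satisfies \ref{c:a} by Lemma~\ref{lem:bijection}. Fix $f\in X$. Call a tri-partition of $V$ an \emph{$f$-cut} if it has order less than $k$ and is crossed by $f$ but by no other edge of $H$.

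Both $H+Y$ and $H+e+Y_{>f}$ are $k$-connected. So any vertex cut of order less than $k$ that appears when $f$ is deleted from one of them is crossed by $f$. Therefore:
\begin{itemize}
\item \ref{c:b} holds for $f$ if and only if some $f$-cut is crossed by no edge of $Y$;
\item \ref{c:c} holds for $f$ if and only if some $f$-cut is crossed neither by $e$ nor by an edge of $Y_{>f}$.
\end{itemize}

Consider the tri-partition of $V$ glued from $\alpha$ and $\beta$ of type $(\omega,s)$. By Proposition~\ref{prop:sides}, an edge of $H_A$ or $P$ crosses it exactly when that edge crosses $\alpha$. An edge of $H_B$ or $Q$ crosses it exactly when that edge crosses $\beta$, and $e$ crosses it exactly when $e$ crosses $\omega$.

Let $f\in H_A$. Then the $f$-cuts are the gluings, over all types $\tau$, of some $\alpha$ allowed in the definition of $\ell_P^f(\tau)$ and some $\beta$ allowed in the definition of $r_Q(\tau)$. For a fixed type, $\alpha$ and $\beta$ can be chosen independently. No edge of $Y$ crosses the gluing exactly when both costs are $0$. Since $f\notin Y$, no edge of $Y_{>f}$ crosses it exactly when both costs are less than $\ind(f)$. Hence \ref{c:b} and \ref{c:c} for $f$ are equivalent to \ref{p:1} and \ref{p:2} for the pair $(\ell_P^f,r_Q)$. For $f\in H_B$, the same argument gives the pair $(\ell_P,r_Q^f)$.
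\end{proof}

Although $X$ may have many edges, Lemma~\ref{lem:split} shows that each side sees the other through one table only. This gives the exchange property on which the algorithm rests.

\begin{corollary}\label{cor:exchange}
Let $PQ$ be valid, and let $P'$ be a chain with the same state as $P$. If $\ell_{P'}=\ell_P$ and $P'$ fits $r_Q$, then $P'Q$ is a valid chain.
\end{corollary}

\begin{proof}
The sequence $Q$ is a continuation of $P'$, with the same tables $r_Q$ and $r_Q^f$. The first condition of Lemma~\ref{lem:split} holds for $P'$ by assumption. The second is the same for $P'$ as for $P$.
\end{proof}

\subsection{Extending a chain}

Call a chain \emph{extendable} if it is a prefix of a valid chain, possibly the whole of it.

\begin{lemma}\label{lem:extend}
Whether a given chain $P_0$ is extendable can be decided in time $n^{2^{O(k)}}$.
\end{lemma}

\begin{proof}
A complete chain can be tested for validity directly from the definition. So let $P_0$ be incomplete. Start with $\cP=\{P_0\}$ and repeat the following round.
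\begin{enumerate}
\item Form all chains obtained by appending one edge to a member of $\cP$. If one of them is complete and valid, answer yes. Otherwise let $\cP'$ be the set of incomplete ones.
\item For every state and every pair of tables $(x,z)$, select one chain $P\in\cP'$ that has this state, satisfies $\ell_P=x$ and fits $z$, if there is such a chain. Replace $\cP$ by the set of selected chains. If this set is empty, answer no.
\end{enumerate}
Each round makes the chains one edge longer, so there are at most $n$ rounds.

Every chain formed has $P_0$ as a prefix, so the answer yes is always correct. Now suppose that $P_0$ is extendable. We show that each round either answers yes or leaves an extendable chain in $\cP$. Suppose that $\cP$ contains an extendable chain and that step 1 does not answer yes. Then $\cP'$ contains a chain $P$ with a continuation $Q$ such that $PQ$ is valid. By Lemma~\ref{lem:split}, $P$ fits $r_Q$. So step 2 selects some chain $P'$ for the state of $P$ and the pair $(\ell_P,r_Q)$. By Corollary~\ref{cor:exchange}, $P'Q$ is valid, as required. Hence the algorithm never answers no, and it must answer yes.

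For the running time, all tight cuts can be found in time $n^{O(k)}$ by trying every middle part. This gives $\sigma_0$ and the function $\nxt$. There are at most $n^{k-1}m$ states and at most $(m+2)^T$ tables for each state. So we always have
\[
|\cP|\le n^{k-1}\,m\,(m+2)^{2T}=n^{2^{O(k)}} .
\]

It remains to compute $\ell_P$ and $\ell_P^f$. Fix a type $(\omega,s)$ and a bound $\theta\in\{0,\dots,m\}$ on the cost. Try every middle part $S\subseteq A$ of size at most $s$ that agrees with $\omega$. For $\ell_P^f$, also try both ways of placing the ends of $f$ on opposite sides. The edges that must not cross are those of $H_A$ (other than $f$, in the case of $\ell_P^f$) and those of $P$ with index above $\theta$. Each component that these edges form on $A\setminus S$ must lie wholly on one side. So a suitable $\alpha$ exists exactly when the prescribed sides of the vertices of $W$ and of the ends of $f$ are consistent, and no component contains vertices prescribed to both sides. This takes time $n^{O(k)}$ for each chain.
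\end{proof}

\begin{corollary}\label{cor:children}
The valid sets can be listed with delay and space $n^{2^{O(k)}}$.
\end{corollary}

\begin{proof}
If the empty chain is not extendable, there is nothing to list. Otherwise run a depth-first search from the empty chain. At an incomplete chain, try each edge of $C$ in turn, and descend if appending it gives an extendable chain. At a complete chain, output its edge set.

The complete chains reached are exactly the valid ones. By Lemma~\ref{lem:bijection}, each valid set is therefore output exactly once. The search has depth less than $n$, and every chain it enters leads to an output. So each delay contains $O(nm)$ calls to Lemma~\ref{lem:extend}. Between calls, only the current chain is stored.
\end{proof}

\subsection{Putting the Pieces Together}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:children} and Corollary~\ref{cor:children}, the children of any node can be listed with delay and space $n^{2^{O(k)}}$. Traverse the search tree depth first and output the nodes of level $m$. For each node on the current path, keep a suspended run of the procedure that lists its children.

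Every node has a unique parent, so every solution is output exactly once. Every node of level less than $m$ has a child, so all leaves have level $m$. Hence, within one delay, the traversal goes up at most $m$ levels and then down at most $m$ levels. Each of these moves costs at most one delay of a child-listing procedure. At most $m\le n^2$ runs are stored at any time, so both the delay and the space are $n^{2^{O(k)}}$.
\end{proof}

\section{The Search Tree for Unbounded \texorpdfstring{$k$}{k}}\label{sec:hard}

We now show that, unless $\mathrm{P}=\mathrm{NP}$, the delay in Corollary~\ref{cor:children} cannot be made polynomial in both $n$ and $k$.

\begin{theorem}\label{thm:hard}
The following problem is NP-complete, even for $K=\emptyset$. Given $k$, a $k$-connected graph with numbered edges, and a node of its search tree, decide whether this node has more than one child.
\end{theorem}

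We use one published result. For a digraph $D$ on $N$ vertices, let $D'$ be the undirected graph with two copies $x_{\rm out}$ and $x_{\rm in}$ of each vertex $x$, and with the following edges. The out-copies form a clique, and so do the in-copies. The two copies of each vertex are adjacent. Each arc $(x,y)$ of $D$ gives the edge $x_{\rm out}y_{\rm in}$.

\begin{lemma}[{\cite[Section 3.2]{FJMY25}}]\label{lem:fjmy}
If $D$ is not complete, then the vertex connectivity of $D'$ exceeds that of $D$ by exactly $N$. In particular, $D$ is strongly connected if and only if $D'$ is $(N+1)$-connected.
\end{lemma}

\paragraph{A selection problem.} An instance consists of \emph{steps} $1,\dots,r$, each with its own set of \emph{options}, and a set of \emph{conflicts}. A conflict is a pair $(o,o')$ of options in which $o$ belongs to an earlier step than $o'$. Every option lies in some conflict. It is the first member of at most one conflict and the second member of at most one. The task is to select one option from each step without selecting both members of a conflict.

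\begin{lemma}\label{lem:selection}
The selection problem is NP-hard.
\end{lemma}

\begin{proof}
We reduce from satisfiability of formulas in which every clause is all positive or all negative~\cite[Problem LO2]{GJ79}. We may assume that every variable occurs with both signs. Number the occurrences of each variable $x$ from $1$ to $t_x$, with the positive ones first.

The steps are, in order: one step for each negative clause; the steps $(x,1),\dots,(x,t_x)$ for each variable $x$; and one step for each positive clause. The options of a clause are its occurrences of variables. The options of $(x,i)$ are $\mathsf{T}_{x,i}$ and $\mathsf{F}_{x,i}$. The conflicts are
\begin{itemize}
\item $(\mathsf{T}_{x,i},\mathsf{F}_{x,i+1})$ for $1\le i<t_x$;
\item $(o,\mathsf{T}_{x,i})$ if $o$ is the $i$th occurrence of $x$ and is negative;
\item $(\mathsf{F}_{x,i},o)$ if $o$ is the $i$th occurrence of $x$ and is positive.
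\end{itemize}
These satisfy the requirements on an instance.

Given a satisfying assignment, select a true literal in each clause, and select the value of $x$ in every step $(x,i)$. Conversely, suppose that a conflict-free selection contains a positive occurrence of $x$, say the $i$th. Then it contains $\mathsf{T}_{x,i}$, and hence $\mathsf{T}_{x,i'}$ for all $i'\ge i$. So it contains no negative occurrence of $x$. The selected literals are therefore consistent, and they satisfy the formula.
\end{proof}

\paragraph{Construction.} Given an instance of the selection problem, create \emph{hubs} $h_0,\dots,h_r$, and two vertices $p_\phi$ and $q_\phi$ for each conflict $\phi$. There are four groups of arcs.
\begin{itemize}
\item The set $F$ contains $(h_i,h_{i-1})$ for $1\le i\le r$. For each conflict $\phi$ between an option of step $i$ and an option of step $i'>i$, it also contains $(q_\phi,h_i)$ and $(h_{i'-1},p_\phi)$.
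\item The set $X$ contains the arc $f_\phi=(p_\phi,q_\phi)$ for each conflict $\phi$.
\item The arc $e$ is $(h_0,h_r)$.
\item The set $C$ contains an arc $y_o$ for each option $o$, say of step $i$. Its tail is $p_\phi$ if $o$ is the second member of a conflict $\phi$, and $h_{i-1}$ otherwise. Its head is $q_\psi$ if $o$ is the first member of a conflict $\psi$, and $h_i$ otherwise.
\end{itemize}
Every option lies in a conflict, so all these arcs are distinct. Give $h_i$ height $i$. For a conflict $\phi$ between steps $i<i'$, give $q_\phi$ height $i$ and $p_\phi$ height $i'-1$. No arc of $F\cup X$ increases the height, and the arcs $y_o$ of step $i$ go from height $i-1$ to height $i$.

\begin{lemma}\label{lem:digraph}
There is a conflict-free selection if and only if, for some $Y\subseteq C$, the digraph $F\cup X\cup Y$ is strongly connected and loses this property when any arc of $X\cup Y$ is deleted.
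\end{lemma}

\begin{proof}
If $F\cup X\cup Y$ is strongly connected, then the heights show that $Y$ contains an arc from every step. Conversely, suppose that $Y$ contains an arc $y_o$ from every step $i$. In $F$, the hub $h_{i-1}$ reaches the tail of $y_o$, and the head of $y_o$ reaches $h_i$. So all hubs lie in one strong component of $F\cup Y$. Each pair $p_\phi,q_\phi$ lies on a path between hubs that uses $f_\phi$ and two arcs of $F$. Hence $F\cup X\cup Y$ is strongly connected.

It follows that the minimal sets $Y$ making $F\cup X\cup Y$ strongly connected correspond to the selections of one option per step. Fix such a set and a conflict $\phi=(o,o')$. If $o$ is not selected, then $f_\phi$ is the only arc entering $q_\phi$. If $o'$ is not selected, then $f_\phi$ is the only arc leaving $p_\phi$. In both cases $f_\phi$ cannot be deleted. If both are selected, then $q_\phi$ and $p_\phi$ lie on the paths between hubs in $F\cup Y$ through $y_o$ and $y_{o'}$, respectively. In that case $f_\phi$ can be deleted.
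\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Two children form a certificate that can be checked in polynomial time, so the problem is in NP.

For hardness, let $D$ be the digraph with arc set $F\cup X\cup C\cup\{e\}$, and let $N$ be its number of vertices. Put $G=D'$ and $k=N+1$, and identify each arc with its edge in $G$. Number the edges so that $C$ comes first, then $X$, then $e=e_j$, and then all other edges. No spanning subdigraph of $D$ is complete, since $D$ has no arc from a vertex $p_\phi$ to $h_0$. By Lemma~\ref{lem:fjmy}, a set $Z\subseteq C\cup X\cup\{e\}$ therefore makes $Z\cup F_j$ $k$-connected exactly when $F\cup Z$ is strongly connected.

The digraph $F\cup X\cup\{e\}$ is strongly connected, and in it $f_\phi$ is the only arc leaving $p_\phi$. So $G$ is $k$-connected and $X$ is a node of level $j-1$. The digraph $F\cup X$ is not strongly connected, by the heights. By Proposition~\ref{prop:children}, $X+e$ is a child of $X$, and there is another child exactly when there is a valid set $Y\subseteq C$. Our numbering gives $Y_{>f}=\emptyset$ for all $f\in X$, so \ref{c:c} always holds. By Lemma~\ref{lem:digraph}, some $Y$ satisfies \ref{c:a} and \ref{c:b} exactly when there is a conflict-free selection. Lemma~\ref{lem:selection} completes the proof.
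\end{proof}

\section{Concluding Remarks}

The exponent $2^{O(k)}$ comes from recording edge indices in the tables, which is needed only for the parent condition \ref{c:c}. A different choice of parent might give a smaller exponent. We leave open whether polynomial delay is possible when $k$ is part of the input. Theorem~\ref{thm:hard} does not rule this out, since it concerns only the search tree used here, with an edge order given as part of the input.

\end{document}
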